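\documentclass[11pt]{article}
\usepackage{amsmath, amssymb, amsthm}
\newtheorem{theorem}{\bf Theorem}
\newtheorem{lemma}{\bf Lemma}
\newtheorem{corollary}{\bf Corollary}

\begin{document}
\title{Bayes Regret and Prior Tails in Dirichlet Bandits}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
An experimenter samples sequentially from $k$ arms whose distributions have independent Dirichlet process priors. We determine the minimal Bayes regret over $n$ stages up to a factor $1+o(1)$, assuming only that the prior mean distributions have finite first moments. The regret is a sum of two explicit terms. The first, $C\log^2 n$, is the cost of separating nearly tied arms and corresponds to the parametric formula of Lai (1987). The second is the cost of searching an apparently inferior arm for a large reward that it has not yet shown, and is governed by the upper tail of the prior. The regret has the classical order $\log^2 n$ if and only if every such tail has an exponential moment. The order is $(\log n)^{1+1/p}$ for Weibull tails of shape $p<1$, and $n^{1/(1+\alpha)}$ for Pareto tails of index $\alpha$; exact constants are given. The same formula holds for every regular decreasing discount sequence of total weight $n$.

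{\bf Keywords:} Bayes regret; Dirichlet bandits; gamma process; Gittins index; heavy tails.

{\bf MSC 2020:} Primary 62L05, 62C10; Secondary 62L15, 60G57.
\end{abstract}

\section{Introduction}
In a bandit problem one of $k\geq 2$ arms is pulled at each stage, the choice being based on the observations made so far. Given a distribution $P_i$ on $\mathbf{R}$, the observations from arm $i$ are independent draws from $P_i$. The observation at stage $t$ is paid with weight $a_t$, and the {\it value} $W(A)$ is the largest expected payoff that can be achieved under the discount sequence $A=(a_1,a_2,\ldots)$. Berry and Fristedt (1985) give a general account.

We study the nonparametric model of Clayton and Berry (1985) and Chattopadhyay (1994). The $P_i$ are independent Dirichlet processes (Ferguson 1973), $P_i\sim{\rm DP}(M_iF_i)$, with prior weights $M_i>0$ and prior mean distributions $F_i$. Each $F_i$ has a finite mean $\mu_i$, and nothing else is assumed about it. A known arm corresponds to a degenerate $F_i$. Let $\theta_i$ be the mean of $P_i$ and let $\theta^*=\max_i\theta_i$. The {\it Bayes regret} is the amount lost through not knowing the $P_i$, namely
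$$R(A)=nE\theta^*-W(A),\qquad n=\sum_{t\geq 1}a_t.$$

The classical results on this model are qualitative. Clayton and Berry (1985) and Chattopadhyay (1994) obtain versions of the stay-on-a-winner rule. Yu (2011) proves that $W(A)$ decreases in $M_i$ and increases as $F_i$ grows in the increasing convex order. These results give the direction in which the prior moves the value. We ask how large the value is, and how the cost of exploration depends on $M_i$ and $F_i$.

For one-parameter exponential families with sufficiently regular priors the answer is due to Lai (1987): the Bayes regret over $n$ stages is asymptotic to a constant times $\log^2 n$. See also Kaufmann (2018) and Atsidakou et al.\ (2023). For nonparametric arms, sharp frequentist results are available when a bound on the rewards from above is known (Honda and Takemura 2015; Riou and Honda 2020), and Baudry, Saux and Maillard (2021) treat light tails. For posterior sampling with Dirichlet process priors, Vashishtha and Maillard (2025) bound the Bayes regret by $O(\sqrt n)$ under a sub-Gaussian assumption. In a frequentist analysis, Vashishtha and Maillard (2026) find that a normal prior mean distribution adds a term of order $(\log n)^{3/2}$ to their upper bound.

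This paper finds an asymptotic formula for $R(A)$ that holds for all Dirichlet bandits (Theorem~\ref{main}). It has two terms. The first is the one suggested by Lai's formula. The second has no counterpart in Lai's setting and is the main point of the paper. However long an arm has performed badly, its distribution may have an atom that has not been observed and is large enough to make it the best arm. The second term is the least cost of guarding against this possibility. It is negligible for tails lighter than exponential, changes the constant for exponential tails, and dominates for Weibull tails of shape less than one and for Pareto tails (Corollaries~\ref{dichotomy} and \ref{rates}). Our results are asymptotic. They do not identify the optimal initial pull, and the conjecture of Berry (1972) discussed by Yu (2011) is not settled here.

The proof reduces the bandit to $k$ stopping problems by means of a formula of Whittle (1980). These are solved using two standard representations of the Dirichlet process, one through the gamma process and one through the first observation. We write $x^+=\max(x,0)$, $\log^+x=(\log x)^+$, $\bar F=1-F$, and $E[Z;\Omega]$ for the expectation of $Z$ over the event $\Omega$. The letter $K$ denotes constants that do not depend on $n$.

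\section{The Bayes regret}
Throughout, $1=a_1\geq a_2\geq\cdots\geq 0$, the total weight $n$ is finite, and $A$ is {\it regular}: the tail sums $b_t=\sum_{j\geq t}a_j$ satisfy $b_{t+1}^2\geq b_tb_{t+2}$. This covers $n$ undiscounted stages, and geometric discounting with factor $1-1/n$. Limits are taken as $n\to\infty$ with the priors fixed, and are uniform over such $A$.

Let $\Delta_i=\theta^*-\theta_i$, and define
\begin{equation}
\label{Cdef}
C=\frac12\sum_{i=1}^k M_i\,E[\theta_i-\mu_i;\ \Delta_i=0].
\end{equation}
Let $\gamma_i\sim{\rm Gamma}(M_i,1)$ be independent of $P_i$, and define
\begin{equation}
\label{Psidef}
G_i=\gamma_i\int x^+\,{\rm d}P_i(x),\quad H_i(u)=E(G_i-u)^+,\quad
\Psi_i(z)=\inf_{u>0}\left\{u+z\,\frac{H_i(u)}{u}\right\}
\end{equation}
for $z\geq0$. If some arm is almost surely best then $R(A)=0$. Theorem~\ref{main} covers every other case.

\begin{theorem}
\label{main}
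Suppose $\Pr(\Delta_i>0)>0$ for each $i$. Then $0<C<\infty$ and
\begin{equation}
\label{formula}
R(A)\sim C\log^2 n+\sum_{i=1}^k E\,\Psi_i(n\Delta_i).
\end{equation}
\end{theorem}

The function $\Psi_i$ has a simple interpretation. Suppose arm $i$ appears to be inferior by $\Delta$ and is abandoned after $t$ pulls. These pulls cost $u=t\Delta$. The posterior expected loss from abandoning the arm turns out to be about $H_i(u)/t$ per stage, or $n\Delta H_i(u)/u$ in all. The smallest possible sum of the two costs is $\Psi_i(n\Delta)$.

Theorem~\ref{main} is proved in Sections 3--5. Here we derive its consequences, dropping the subscript $i$ when only one arm is involved. The function $\Psi$ is concave and increasing with $\Psi(0)=0$, so
\begin{equation}
\label{scale}
\min(1,d)\,\Psi(z)\leq\Psi(dz)\leq\max(1,d)\,\Psi(z),\qquad d\geq 0.
\end{equation}
Since $H$ decreases to zero, we also have
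\begin{equation}
\label{crude}
\Psi(z)=o(\sqrt z),\qquad \Psi(z)\geq\min\{u,\,zH(u)/u\}\quad\text{for all } u>0.
\end{equation}
For the first statement take $u=\epsilon\sqrt z$ in (\ref{Psidef}).

\begin{lemma}
\label{tails}
The following hold as $z\to\infty$.
\begin{enumerate}
\item[(i)] If $-\log\bar F(x)\sim(x/b)^p$ with $b,p>0$, then $\Psi(z)\sim pb\,\{\log z/(1+p)\}^{1+1/p}$.
\item[(ii)] If $\bar F(x)\sim cx^{-\alpha}$ with $c>0$ and $\alpha>1$, then
$$\Psi(z)\sim\left(1+\frac1\alpha\right)\left\{\frac{cM\Gamma(\alpha+1)}{\alpha-1}\,z\right\}^{1/(\alpha+1)}.$$
\item[(iii)] If $\lambda^*=\sup\{\lambda\geq0:\int e^{\lambda x}\,{\rm d}F(x)<\infty\}\in[0,\infty]$, then $\limsup\Psi(z)/\log^2z=1/(4\lambda^*)$.
\end{enumerate}
\end{lemma}

\begin{proof}
The variable $G$ is the integral of $x^+$ against a gamma process with shape measure $MF$. It is therefore the sum of the points of a Poisson process on $(0,\infty)$ whose intensity $\nu$ has tail
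$$\bar\nu(u)=M\int_0^\infty\bar F(u/w)\,e^{-w}\,\frac{{\rm d}w}{w}.$$
In particular $\Pr(G>u)\geq 1-e^{-\bar\nu(u)}$.

(i) By Laplace's method, $-\log\bar\nu(u)\sim\min_w\{w+(u/(bw))^p\}=au^\rho$, where $\rho=p/(1+p)$ and $a=(1+p)(pb)^{-\rho}$. Take $0<a'<a$ and $\lambda=a'u^{\rho-1}$. Separating the points that exceed $u$ gives
$$\Pr(G>u)\leq\bar\nu(u)+\exp\Big\{-\lambda u+\int_{(0,u]}(e^{\lambda x}-1)\,\nu({\rm d}x)\Big\}.$$
The integral is bounded as $u\to\infty$, because $\lambda\to0$, $\int x\,\nu({\rm d}x)<\infty$, and $\lambda x\leq a'x^\rho$ for $x\leq u$. Hence $-\log\Pr(G>u)\sim au^\rho$, and so $-\log H(u)\sim au^\rho$. Now take $u=(1+\epsilon)(\log z/a)^{1/\rho}$ in (\ref{Psidef}) and $u=(1-\epsilon)(\log z/a)^{1/\rho}$ in (\ref{crude}).

(ii) Dominated convergence gives $\bar\nu(u)\sim cM\Gamma(\alpha)u^{-\alpha}$. For an infinitely divisible law on $[0,\infty)$ with a regularly varying L\'evy tail we have $\Pr(G>u)\sim\bar\nu(u)$ (Embrechts, Goldie and Veraverbeke 1979). Thus $H(u)/u\sim cM\Gamma(\alpha)u^{-\alpha}/(\alpha-1)$, and minimizing in (\ref{Psidef}) gives the claim.

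(iii) If $0<\lambda<\lambda^*$ then $\bar F(x)\leq e^{-\lambda x}$ for large $x$. Since $\Psi$ increases with $F$ in the usual stochastic order, part (i) bounds the upper limit by $1/(4\lambda)$. If $\lambda>\lambda^*$ then $\bar F(x)\geq e^{-\lambda x}$ along some sequence $x\to\infty$. Along it,
$$\bar\nu(\lambda x^2)\geq M\bar F(x)\int_{\lambda x}^\infty e^{-w}\,\frac{{\rm d}w}{w}\geq e^{-(2+o(1))\lambda x}.$$
Put $u=\lambda x^2-1$ and $z=\lceil u^2/H(u)\rceil$. As $H(u)\geq\Pr(G>u+1)$, we get $\log z\leq(2+o(1))\lambda x$, while $\Psi(z)\geq u$ by (\ref{crude}). So the upper limit is at least $1/(4\lambda)$.
\end{proof}

Corollary~\ref{dichotomy} says exactly when the parametric rate survives. The lower tails of the $F_i$ play no part in the criterion.

\begin{corollary}
\label{dichotomy}
Under the assumption of Theorem~\ref{main},
\begin{enumerate}
\item[(i)] $R(A)\sim C\log^2n$ if and only if $\int e^{\lambda x}\,{\rm d}F_i(x)<\infty$ for all $i$ and all $\lambda>0$;
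\item[(ii)] $R(A)=O(\log^2n)$ if and only if these integrals are finite for all $i$ and some $\lambda>0$;
\item[(iii)] $R(A)/\sqrt n\to0$, and for suitable priors the convergence is arbitrarily slow.
\end{enumerate}
\end{corollary}

\begin{proof}
By (\ref{scale}), $E\Psi_i(n\Delta_i)$ lies between two positive multiples of $\Psi_i(n)$. Parts (i) and (ii) now follow from Lemma~\ref{tails}(iii), and the limit in (iii) from (\ref{crude}). Taking $u=\{nH(\sqrt n)\}^{1/2}$ in (\ref{crude}) gives $\Psi(n)\geq\{nH(\sqrt n)\}^{1/2}$ for large $n$. Since the gamma process has a jump exceeding one with positive probability, $H(u)$ is at least a positive multiple of $\int(x-u)^+\,{\rm d}F(x)$. This can tend to zero arbitrarily slowly.
\end{proof}

Lemma~\ref{tails} and dominated convergence, justified by (\ref{scale}), give explicit constants. We state them for arms with a common prior.

\begin{corollary}
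\label{rates}
Suppose all $k$ arms have the prior ${\rm DP}(MF)$.
\begin{enumerate}
\item[(i)] If $-\log\bar F(x)\sim(x/b)^p$ with $b,p>0$, then
$$R(A)\sim C\log^2n+(k-1)\,pb\left(\frac{\log n}{1+p}\right)^{1+1/p}.$$
In particular $R(A)\sim\{C+(k-1)b/4\}\log^2n$ when $F$ is exponential with mean $b$.
\item[(ii)] If $\bar F(x)\sim cx^{-\alpha}$ with $c>0$ and $\alpha>1$, then
$$R(A)\sim k\left(1+\frac1\alpha\right)E\big[\Delta_1^{1/(\alpha+1)}\big]\left\{\frac{cM\Gamma(\alpha+1)}{\alpha-1}\,n\right\}^{1/(\alpha+1)}.$$
\end{enumerate}
\end{corollary}

The next result complements the monotonicity of the value found by Yu (2011). A larger prior weight raises the coefficient of $\log^2n$, even though it leaves less uncertainty about the arms.

\begin{corollary}
\label{mono}
If all $k$ arms have the prior ${\rm DP}(MF)$, then $C=M(E\theta^*-\mu)/2$. This increases with $M$, and increases with $F$ in the convex order.
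\end{corollary}

\begin{proof}
We may assume $F$ is nondegenerate. Ties then have probability zero (Lemma~\ref{identity} below), which gives the formula for $C$. Let $P\sim{\rm DP}(MF)$, $P'\sim{\rm DP}(M'F)$ and $V\sim{\rm Beta}(M,M')$ be independent. Then $VP+(1-V)P'\sim{\rm DP}((M+M')F)$, and its mean $\tilde\theta$ satisfies $E[(M+M')(\tilde\theta-\mu)\mid P]=M(\theta-\mu)$. Do this independently for each arm and apply Jensen's inequality to the maximum. For the convex order, replace each atom in the stick-breaking construction (Sethuraman 1994) by an independent mean-preserving spread of itself, and apply Jensen's inequality again.
\end{proof}

\section{Reduction to one-armed problems}
Put $s=\lfloor n/\log n\rfloor$. Consider one arm $P\sim{\rm DP}(MF)$ with mean $\theta$, observations $X_1,X_2,\ldots$, and posterior means
$$x_t=\frac{M\mu+X_1+\cdots+X_t}{M+t}.$$
For $y\in\mathbf{R}$ define
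\begin{equation}
\label{rdef}
r_n(y)=\inf_{0\leq\tau\leq s}\Big\{E[\tau(y-\theta)^+]+nE[(\theta-y)^+;\ \tau<s]\Big\},
\end{equation}
where $\tau$ ranges over stopping times of the observations. Here $y$ is the payoff of a known alternative, and $\tau<s$ means that the arm is abandoned. If $F$ is degenerate then $r_n=0$. Let
$$h(y)=E[\theta-\mu;\ \theta>y],\qquad N_n=\log^2n+\Psi(n).$$
The function $h$ is bounded and nonnegative. It is positive if $\theta$ falls on each side of $y$ with positive probability.

\begin{theorem}
\label{onearm}
Suppose $F$ is nondegenerate. There are $K$ and $n_0$ such that $r_n(y)\leq K(1+|y|)N_n$ for all $y$ and all $n\geq n_0$. Moreover, if $y_n\to y\in\mathbf{R}$, then
$$r_n(y_n)=\frac M2\,h(y)\log^2n+E\,\Psi\big(n(y-\theta)^+\big)+o(N_n).$$
\end{theorem}

In this section we deduce Theorem~\ref{main} from Theorem~\ref{onearm}. We use two auxiliary $k$-armed bandits. Both have geometric discounting with factor $\beta=1-1/n$, and hence total weight $n$. In the {\it frozen} bandit, a strategy may use only the first $s$ observations from each arm. In the {\it revealed} bandit, $P_i$ is disclosed as soon as arm $i$ has been pulled $s$ times. Denote their Bayes regrets by $R^{\rm fr}$ and $R^{\rm rev}$.

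\begin{lemma}
\label{sandwich}
If $ks<n$, then $(1-ks/n)\,R^{\rm rev}\leq R(A)\leq\beta^{-ks}R^{\rm fr}$.
\end{lemma}

\begin{proof}
Put $m=ks$. Call $\Delta_i\geq0$ the loss of a pull of arm $i$. The regret of a strategy is its expected discounted loss.

In the frozen bandit, pulling an arm that has already been pulled $s$ times does not change the state. By backward induction there is an optimal strategy that, once it makes such a pull, stays with that arm forever. Its expected loss $\ell_t$ at stage $t$ equals a constant $\ell$ for $t>m$. Using the same strategy under $A$, we obtain
$$R(A)\leq\sum_{t\leq m}\ell_t+n\ell\leq\beta^{-m}\sum_{t\geq1}\beta^{t-1}\ell_t=\beta^{-m}R^{\rm fr}.$$

For the other inequality take any strategy for $A$, defined at all stages. Call a pull {\it early} if it is among the first $s$ pulls of its arm, and {\it late} otherwise. There are at most $m$ early pulls. Let $T$ be independent of everything else, with $\Pr(T=j)=a_{j+m}/b_{m+1}$ for $j\geq1$. In the revealed bandit we imitate the given strategy as follows. Its early pulls are carried out. Its late pulls are only simulated, using the disclosed $P_i$, and take no time. On reaching the $T$th late pull, we select that arm forever.

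We have $b_{m+1}\geq n-m$. By regularity $a_t/b_t$ increases while $b_t>0$, so $b_t\leq na_t$ for all $t$. Condition on the $P_i$ and on the entire run of the given strategy. An early pull at stage $t$ is carried out only if $T>t-m$, which has probability at most $b_t/b_{m+1}\leq na_t/(n-m)$. It then has weight at most one. A late pull at stage $t$ is the $j$th late pull for some $j\geq t-m$, so it determines the final arm with probability at most $a_t/(n-m)$. The final arm has weight at most $n$. Thus the imitation has at most $n/(n-m)$ times the regret of the given strategy.
\end{proof}

Fix either auxiliary bandit. Let $n\varphi_i(y)$ be the largest expected discounted payoff when arm $i$ is pulled up to a stopping time and $y$ is received at each later stage. The function $\varphi_i$ is convex and $\max(\mu_i,y)\leq\varphi_i(y)\leq E\max(\theta_i,y)$. Hence its right derivative is the distribution function of a random variable $\Lambda_i$ with
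$$\varphi_i(y)=E\max(\Lambda_i,y),$$
and $\Lambda_i$ is smaller than $\theta_i$ in the convex order. Take the $\Lambda_i$ independent of each other and of the $\theta_i$. Define the one-armed regrets $R_i(y)=n\{E\max(\theta_i,y)-\varphi_i(y)\}$, and put
$$Y_{i,n}=\max(\Lambda_1,\ldots,\Lambda_{i-1},\theta_{i+1},\ldots,\theta_k).$$

\begin{lemma}
\label{whittle}
The Bayes regret of either auxiliary bandit equals $\sum_iER_i(Y_{i,n})$. If $r_{i,n}$ denotes (\ref{rdef}) for arm $i$, then for large $n$ and all $y$,
\begin{equation}
\label{compare}
\beta^sr_{i,n}(y)\leq R_i^{\rm rev}(y)\leq R_i^{\rm fr}(y)\leq r_{i,n}(y)+K\log n.
\end{equation}
\end{lemma}

\begin{proof}
For independent arms with bounded rewards and geometric discounting, Whittle (1980) expresses the value through the product of the derivatives of the one-armed values. In our notation his formula states that the value is $nE\max_i\Lambda_i$.

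The expected reward of a pull of arm $i$ is one of finitely many integrable variables, namely a posterior mean up to time $s$ or $\theta_i$. Truncating these at a high level therefore changes the value, and each $\varphi_i$ uniformly in $y$, by arbitrarily little. Replacing one $\Lambda_i$ at a time shows that $E\max_i\Lambda_i$ also changes by arbitrarily little. So the formula holds here as well. The regret is $n(E\max_i\theta_i-E\max_i\Lambda_i)$, and the sum $\sum_iER_i(Y_{i,n})$ telescopes to this quantity.

For (\ref{compare}) drop the subscript $i$. Stopping at time $T$ has regret
$$E\Big[\sum_{t=0}^{T-1}\beta^t(y-\theta)^++n\beta^T(\theta-y)^+\Big].$$
Taking $\tau=\min(T,s)$ gives the first inequality. The second holds because the revealed bandit provides more information. For the third, follow any $\tau\leq s$, and if $\tau=s$ keep the arm forever exactly when $x_s>y$. The regret exceeds the expression in braces in (\ref{rdef}) by at most $n$ times
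$$E(\theta-y)^+-E(x_s-y)^+\leq E[\theta-x_s;\ \theta>y]=\frac{Mh(y)}{M+s}.$$
The last step uses $E[\theta-x_s\mid P]=M(\theta-\mu)/(M+s)$. Finally $n/s=O(\log n)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
By Theorem~\ref{onearm}, (\ref{crude}) and (\ref{compare}), in either auxiliary bandit $\varphi_i(y)\to E\max(\theta_i,y)$ for each $y$. Thus $\Lambda_i\to\theta_i$ in distribution, and the $\Lambda_i$ are uniformly integrable because of the convex ordering. It follows that the $Y_{i,n}$ are uniformly integrable and converge in distribution to $Y_i=\max_{j\neq i}\theta_j$. Along any sequence $n\to\infty$ we may realize this convergence almost surely. For a nondegenerate arm, the two parts of Theorem~\ref{onearm} then give
$$Er_{i,n}(Y_{i,n})=\frac{M_i}2\,Eh_i(Y_i)\log^2n+E\Psi_i(n\Delta_i)+o\big(\log^2n+\Psi_i(n)\big).$$
This also holds for a degenerate arm, for which $h_i=0$ and $\Psi_i(n)=O(\log n)$. Nondegenerate $\theta_i$ have no atoms (Lemma~\ref{identity}), so $\sum_iM_iEh_i(Y_i)/2=C$, which is finite. By (\ref{scale}), $\Psi_i(n)=O(E\Psi_i(n\Delta_i))$. Since $ks/n\to0$, Lemmas~\ref{sandwich} and \ref{whittle} yield (\ref{formula}), provided that $C>0$.

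Let $\underline\theta_i$ and $\overline\theta_i$ be the essential infimum and supremum of $\theta_i$. Among the arms with the largest $\underline\theta_i$ choose one, say $i$, that is nondegenerate if possible. Since $\Pr(\Delta_i>0)>0$, some $j\neq i$ has $\overline\theta_j>\underline\theta_i$. Arm $j$ is nondegenerate, and our choice of $i$ ensures $Y_j\geq\theta_i>\underline\theta_j$ almost surely. The essential infimum of $Y_j$ is $\underline\theta_i$, so $\Pr(\underline\theta_j<Y_j<\overline\theta_j)>0$. Hence $Eh_j(Y_j)>0$ and $C>0$.
\end{proof}

{\bf Remark 1.} The proof shows that the optimal strategy of the frozen bandit used in Lemma~\ref{sandwich} attains (\ref{formula}). It depends on $A$ only through $n$. Because the frozen bandit has geometric discounting, it can be solved one arm at a time by the indices of Gittins and Jones (1974).

\section{Near ties}
From now on there is a single arm, with nondegenerate $F$. Let $\sigma^2=\sigma^2(P)$ be the variance of $P$, and let $E_P$ denote expectation given $P$. Almost surely $\sigma^2>0$. Also $P$ almost surely has moments of all orders, since its stick-breaking weights decay geometrically while its $j$th atom is $o(j)$.

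Let $X\sim F$ and $P'\sim{\rm DP}(MF)$ be independent, and let $\theta'$ be the mean of $P'$. Write
$$P_w=(1-w)P'+w\delta_X,\qquad D=|X-\theta'|,\qquad w_y=\frac{y-\theta'}{X-\theta'}.$$
If $U\sim{\rm Beta}(1,M)$ is independent of $(X,P')$, then $(X,P_U)$ has the same law as $(X_1,P)$. This restates the fact that the posterior given $X_1$ is ${\rm DP}(MF+\delta_{X_1})$. Lemma~\ref{identity} uses this representation to avoid any assumption about the density of $\theta$ or about higher moments of $F$.

\begin{lemma}
\label{identity}
The law of $\theta$ has no atoms. For measurable $g\geq0$ and for every $y$,
\begin{align}
\label{bias}
E[\sigma^2(P)g(P)]&=M\,E\Big[D^2\int_0^1(1-w)^{M+1}g(P_w)\,{\rm d}w\Big],\\
\label{hform}
h(y)&=E\big[D(1-w_y)^{M+1};\ 0<w_y<1\big].
\end{align}
\end{lemma}

\begin{proof}
Since $U$ has a density, $\Pr(\theta=y)=\Pr(\theta'=X=y)=\Pr(\theta=y)F(\{y\})$, which forces $\Pr(\theta=y)=0$. In particular $D>0$ almost surely. The left side of (\ref{bias}) equals $E[(X_1-\theta)^2g(P)]$, and $X$ differs from the mean of $P_w$ by $(1-w)(X-\theta')$. This proves (\ref{bias}). In the same way,
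\begin{align*}
0=E[X_1-\theta;\ \theta>y]&=M\,E\Big[(X-\theta')\int_0^1(1-w)^M1_{\{\theta'+w(X-\theta')>y\}}\,{\rm d}w\Big]\\
&=\frac M{M+1}\Big\{E[X-\theta';\ \theta'>y]+E\big[D(1-w_y)^{M+1};\ 0<w_y<1\big]\Big\}.
\end{align*}
The first term in braces is $-h(y)$.
\end{proof}

Next we describe the posterior. For a given level $y$ put
$$\Delta=y-\theta,\qquad\xi_l=X_l-y,\qquad v_t=E[(\theta-y)^+\mid X_1,\ldots,X_t].$$
When we consider a sequence $y_n\to y$, these quantities refer to the level $y_n$. Let $\mathcal G$ be a gamma process with shape measure $MF$ and total mass $\gamma$, so that we may take $G=\int x^+\,{\rm d}\mathcal G$. Let $e_1,e_2,\ldots$ be standard exponential variables. All of these are independent of each other and of the data. The posterior law of $P$ is that of $\mathcal G+\sum_{l\leq t}e_l\delta_{X_l}$ divided by its total mass. The total mass has mean $M+t$ and is independent of the normalized measure. Hence
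\begin{equation}
\label{post}
(M+t)\,v_t=\tilde E\Big(\int(x-y)\,{\rm d}\mathcal G(x)+\sum_{l\leq t}e_l\xi_l\Big)^+,
\end{equation}
where $\tilde E$ averages over $\mathcal G$ and the $e_l$ with the data held fixed.

Lemmas~\ref{tielow} and \ref{tieup} supply the coefficient of $\log^2n$ in the lower and upper bounds respectively. As in Lai (1987), it comes from gaps between about $n^{-1/2}$ and a small constant.

\begin{lemma}
\label{tielow}
Fix $\delta>0$. Suppose $y_n\to y$, $t=t_n\to\infty$ and $L=L_n\to\infty$, with $L=O(\log t)$. Then
$$\liminf_{n\to\infty}\frac tL\,E\big[\min(\Delta,e^Lv_t);\ 0<\Delta\leq\delta\big]\geq Mh(y).$$
\end{lemma}

\begin{proof}
Fix $\epsilon\in(0,1)$, and fix $(X,P')$ such that $0<w_y<1$ and $P'$ has a finite sixth moment. Put
$$\sigma_0^2=\sigma^2(P_{w_y}),\qquad d_n=(1-\epsilon)\sigma_0\sqrt{2L/t}.$$
Consider those $P=P_w$ for which $0<\Delta\leq d_n$. The corresponding $w$ converge to $w_y$, so the variances converge to $\sigma_0^2$ and the sixth moments are bounded. By the inequalities of Markov and Chebyshev, with probability tending to one uniformly over these $P$, the data satisfy
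\begin{equation}
\label{typical}
\max_{l\leq t}|\xi_l|\leq t^{1/4},\qquad\sum_{l\leq t}\xi_l^2=(1+o(1))t\sigma_0^2,\qquad\sum_{l\leq t}\xi_l\geq-td_n-o(\sqrt{tL}).
\end{equation}
We claim that (\ref{typical}) implies $e^Lv_t\geq d_n$ for large $n$.

Let $S=\sum_{l\leq t}e_l\xi_l$ and $\lambda=(1-\epsilon/2)\sqrt{2L/t}/\sigma_0$, so that $\lambda\max_l|\xi_l|\to0$. Let $Q$ be the law under which the $e_l$ are independent exponentials with rates $1-\lambda\xi_l$. Under $Q$, the sum $S$ has variance $O(t)$ and mean
$$\sum_{l\leq t}\frac{\xi_l}{1-\lambda\xi_l}=\sum_{l\leq t}\xi_l+(1+o(1))\lambda t\sigma_0^2\geq\Big(\frac\epsilon2+o(1)\Big)\sigma_0\sqrt{2tL}.$$
So the event $\mathcal E=\{S+M(\mu-y_n)\geq\sqrt t\}$ has $Q(\mathcal E)\to1$. The Kullback--Leibler divergence of $Q$ from the original law is
$$I=\sum_{l\leq t}\Big\{\log(1-\lambda\xi_l)+\frac{\lambda\xi_l}{1-\lambda\xi_l}\Big\}=(1+o(1))(1-\epsilon/2)^2L.$$
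By the data processing inequality, the original probability of $\mathcal E$ is at least $\exp\{-(I+\log2)/Q(\mathcal E)\}$, which exceeds $e^{-(1-\epsilon/2)L}$ for large $n$. Applying Jensen's inequality to $\mathcal G$ in (\ref{post}), we get $e^Lv_t\geq e^{\epsilon L/2}\sqrt t/(M+t)$. This is eventually at least $d_n$, as claimed.

Now apply (\ref{bias}) with $g(P)=\sigma^{-2}E_P[\min(\Delta,e^Lv_t)]1_{\{0<\Delta\leq\delta\}}$. Since $|{\rm d}\Delta|=D\,{\rm d}w$, the claim shows that the quantity inside the expectation on the right is at least
$$(1+o(1))\frac{D(1-w_y)^{M+1}}{\sigma_0^2}\int_0^{d_n}\Delta\,{\rm d}\Delta=(1+o(1))(1-\epsilon)^2D(1-w_y)^{M+1}\frac Lt.$$
Use Fatou's lemma and (\ref{hform}), and let $\epsilon\to0$.
\end{proof}

\begin{lemma}
\label{tieup}
Fix $c\geq1$ and $\delta>0$. On $\{\Delta>0\}$ define
$$q=\frac{\Delta^2}{\sigma^2+\Delta^2},\qquad J=\{c+\log^+(nq)\}\min(\sigma^2/\Delta,\ n\Delta).$$
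Then $E[J;\Delta>0]\leq K\log^2n$ for all $y$ and $n\geq2$. If $y_n\to y$, then
$$\limsup_{n\to\infty}\frac{E[J;\Delta>0]}{\log^2n}\leq\frac{Mh(y)}4,\qquad E[J;\Delta>\delta]=o(\log^2n).$$
\end{lemma}

\begin{proof}
For a given level $y$ write $d=|w-w_y|$. Under $P_w$ we have $|\Delta|=Dd$ and $\sigma^2\geq w(1-w)D^2$. Thus (\ref{bias}) gives $E[J;\Delta>0]\leq M\,E[DI_n]$, where
$$I_n=\int_0^1(1-w)^M\{c+\log^+(nq)\}\min\Big(\frac{1-w}d,\ \frac{nd}w\Big)1_{\{\Delta>0\}}\,{\rm d}w.$$
We first check that
\begin{equation}
\label{logbound}
\int_0^1\min(1/d,\ nd/w)\,{\rm d}w\leq K\log n
\end{equation}
with an absolute constant $K$. Let $a=|w_y|$. On $w<a/2$ we have $d\geq a/2$, and the contribution is at most one. On $w>2a$ we have $w/2\leq d\leq2w$, and the contribution is at most $\int_0^1\min(2/w,2n)\,{\rm d}w$. The remaining range is empty unless $a\leq2$, and the substitution $d=az$ bounds its contribution by $2\int_0^3\min(1/z,4nz)\,{\rm d}z$. This proves (\ref{logbound}). As $q\leq1$, we get $I_n\leq K\log^2n$. Since $ED<\infty$, the first claim follows, and for the other two we may take upper limits with $(X,P')$ fixed.

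For any $\zeta>0$, the range $d>\zeta$ contributes $O(\log n)$ to $I_n$. This gives the last claim, because $\Delta>\delta$ implies $d>\delta/D$. It also gives $I_n=o(\log^2n)$ when $y_n\to y$ and $w_y\notin[0,1]$. The case $w_y=0$ has probability zero. If $w_y=1$ then again $I_n=o(\log^2n)$, by (\ref{logbound}) and the factor $(1-w)^M$.

Suppose $0<w_y<1$. Near $w_y$ the variance of $P_w$ is bounded away from zero, so $q\leq Kd^2$. The condition $\Delta>0$ restricts $w$ to one side of $w_{y_n}$, and
$$\int_0^\zeta\{c+\log^+(Knz^2)\}\min(1/z,\ Knz)\,{\rm d}z=\Big(\frac14+o(1)\Big)\log^2n.$$
Letting $\zeta\to0$ gives $\limsup I_n/\log^2n\leq(1-w_y)^{M+1}/4$. The second claim now follows from (\ref{hform}).
\end{proof}

\section{The one-armed problem}
We prove Theorem~\ref{onearm} by separate lower and upper bounds. Note first that if $y_n\to y$, then
\begin{equation}
\label{cont}
E\Psi\big(n(y_n-\theta)^+\big)=E\Psi\big(n(y-\theta)^+\big)+o(N_n),\qquad\lim_{\delta\to0}\limsup_{n\to\infty}\Pr(0<\Delta\leq\delta)=0.
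\end{equation}
Both statements hold because $\Pr(\theta=y)=0$; the first also uses (\ref{scale}) and dominated convergence.

\begin{proof}[Proof of the lower bound]
Let $y_n\to y$, and fix $\delta\in(0,1)$ and $\eta\in(0,1/3)$. For a stopping time $\tau\leq s$ put
$$B=E[(\theta-y_n)^+;\ \tau<s]=E[v_\tau;\ \tau<s].$$
The expression minimized in (\ref{rdef}) is $S_1+S_2$, where
$$S_1=E[\tau\Delta;\ 0<\Delta\leq\delta]+\eta nB,\qquad S_2=E[\tau\Delta;\ \Delta>\delta]+(1-\eta)nB.$$
The bounds below are uniform in $\tau$.

(i) {\it Near ties.} For integers $n^\eta\leq t\leq n^{1-2\eta}$ put $L_t=\log(n^{1-\eta}/t)$. For large $n$ these $t$ are less than $s$, so $B\geq E[v_t;\tau\leq t]$. Therefore
$$E[\Delta;\ \tau>t,\ 0<\Delta\leq\delta]+e^{L_t}B\geq E\big[\min(\Delta,e^{L_t}v_t);\ 0<\Delta\leq\delta\big].$$
Lemma~\ref{tielow} applies to every sequence of $t$ in this range, so the right side is at least $(Mh(y)-o(1))L_t/t$ uniformly in $t$. Also $\sum_te^{L_t}\leq\eta n$ for large $n$. Summing over $t$ gives
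\begin{equation}
\label{S1}
S_1\geq\frac M2\,h(y)\{(1-2\eta)^2-\eta^2\}\log^2n-o(\log^2n).
\end{equation}

(ii) {\it Unobserved atoms.} The integrals of $(x-y_n)^+$ and $(y_n-x)^+$ against $\mathcal G$ are independent, and the first is at least $G-|y_n|\gamma$. In (\ref{post}) apply Jensen's inequality to the second integral and to the $e_l$. This yields
$$(M+t)v_t\geq\tilde E\Big(G-V+\sum_{l\leq t}\xi_l\Big)^+,\qquad V=|y_n|\gamma+M\int(y_n-x)^+\,{\rm d}F(x).$$
Since $y_n$ is bounded, there is a $K$ such that $E(V-K\log n)^+\leq1/n$ for large $n$. Hence, with $H(u)=E(G-u)^+$ for all real $u$,
\begin{equation}
\label{vlow}
(M+t)v_t\geq H\Big(K\log n-\sum_{l\leq t}\xi_l\Big)-\frac1n.
\end{equation}
Let $\Omega_n$ be the event that $\Delta>\delta$ and that $\sum_{l\leq t}(\theta-X_l)\leq\eta\delta t+\log n$ for all $t$. By the strong law given $P$, the second requirement holds with probability tending to one. On $\Omega_n$ we have $-\sum_{l\leq t}\xi_l\leq(1+\eta)t\Delta+\log n$. Put
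$$u=(1+\eta)(M+\tau)\Delta+(K+1)\log n.$$
On $\Omega_n$, (\ref{vlow}) gives $nv_\tau\geq n\Delta H(u)/u-1/M$, and clearly $\tau\Delta\geq(1-\eta)u-(K+1)\log n-M\Delta$. So on $\Omega_n\cap\{\tau<s\}$,
$$\tau\Delta+(1-\eta)nv_\tau1_{\{\tau<s\}}\geq(1-\eta)\Psi(n\Delta)-(K+1)\log n-M\Delta-1/M.$$
For large $n$ this also holds on $\Omega_n\cap\{\tau=s\}$, since $s\Delta\geq\Psi(n)\Delta/\delta\geq\Psi(n\Delta)$ by (\ref{crude}) and (\ref{scale}). Take expectations over $\Omega_n$. Using (\ref{scale}) on its complement, we obtain
\begin{equation}
\label{S2}
S_2\geq(1-\eta)E\Psi(n\Delta^+)-\Psi(n)\{\Pr(0<\Delta\leq\delta)+o(1)\}-O(\log n).
\end{equation}
Add (\ref{S1}) and (\ref{S2}), use (\ref{cont}), and let $\delta$ and $\eta$ tend to zero.
\end{proof}

The upper bound uses a stopping rule built on a quadratic lower bound for $\sum_l\log(1-\lambda\xi_l)$. That statistic is familiar from Honda and Takemura (2015). Its appearance in exponential bounds for Dirichlet weighted sums is used by Riou and Honda (2020), Baudry, Saux and Maillard (2021) and Belomestny et al.\ (2023). Here $G$ need not have an exponential moment, so we split it off at a level $u$ chosen from a pilot sample.

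\begin{proof}[Proof of the upper bound]
Fix $\delta\in(0,1)$, $\eta\in(0,1/2)$ and an integer $t_0\geq1$, and let $n$ be so large that $s>t_0$. The level $y$ is arbitrary for now. Put $\kappa=1/(1-\eta)$ and
$$Z_t(\lambda)=-\sum_{l\leq t}\Big(\lambda\xi_l+\frac\kappa2\lambda^2\xi_l^2\Big).$$
Let $\hat\Delta=\max(\delta,y-x_{t_0})$. Choose $u>0$, as a measurable function of $\hat\Delta$, such that
\begin{equation}
\label{uchoice}
u+n\hat\Delta H(u)/u\leq\Psi(n\hat\Delta)+1,
\end{equation}
and put $u'=u+M|\mu-y|$. Let $\tau$ be the first $t$ with $t_0\leq t<s$ at which some $\lambda>0$ satisfies
\begin{equation}
\label{rule}
\lambda\max(|y|,\xi_1,\ldots,\xi_t)\leq\eta\qquad\text{and}\qquad Z_t(\lambda)\geq\lambda u'+\log(n/t).
\end{equation}
Let $\tau=s$ if there is no such $t$.

(i) {\it The cost of abandoning the arm.} Suppose (\ref{rule}) holds. Since $\log(1+z)\geq z-\kappa z^2/2$ for $z\geq-\eta$, we have $\prod_{l\leq t}(1-\lambda\xi_l)\geq e^{Z_t(\lambda)}$. Use (\ref{post}) together with $\int(x-y)\,{\rm d}\mathcal G\leq G+|y|\gamma$ and $z^+\leq e^{\lambda z}/\lambda$ to get
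\begin{align*}
(M+t)v_t&\leq H(u)+\tilde E\Big(u+|y|\gamma+\sum_{l\leq t}e_l\xi_l\Big)^+\\
&\leq H(u)+\frac{e^{\lambda u}}\lambda(1-\lambda|y|)^{-M}\prod_{l\leq t}(1-\lambda\xi_l)^{-1}\leq H(u)+\frac{2^Mt}{n\lambda}.
\end{align*}
Moreover (\ref{rule}) implies
$$(M+t)(y-x_t)=M(y-\mu)-\sum_{l\leq t}\xi_l\geq u+\frac{\log(n/s)}\lambda.$$
Put $\epsilon_n=2^M/\log(n/s)$, which tends to zero. The last two displays give
$$nv_\tau\leq(y-x_\tau)\{nH(u)/u+\epsilon_n(M+\tau)\}\qquad\text{on }\{\tau<s\}.$$
The factor in braces is bounded, by (\ref{uchoice}) and (\ref{scale}), and is known at time $\tau$. Also $y-x_\tau$ is the posterior mean of $\Delta$ at that time. Hence
\begin{equation}
\label{miss}
nE[(\theta-y)^+;\ \tau<s]\leq E[n\Delta^+H(u)/u]+\epsilon_nE[(M+\tau)\Delta^+].
\end{equation}

(ii) {\it The largest relevant observation.} Let $B_n=\inf\{x\geq0:P((x,\infty))\leq n^{-3}\}$. If $B_n>x\geq0$ then, given $P$, one of the first $\lceil n^3\rceil$ observations exceeds $x$ with probability at least $1/2$. The unconditional probability that $X_{j+1}$ is the first to exceed $x$ is at most $M\bar F(x)/(M+j)$. Thus $\Pr(B_n>x)\leq\min\{1,K\bar F(x)\log n\}$. Integrating over $x\geq0$, we obtain by dominated convergence
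\begin{equation}
\label{Bn}
EB_n=o(\log n).
\end{equation}

(iii) {\it The cost of sampling.} Condition on a $P$ with $\Delta>0$. Let $\vartheta=1$ if $\Delta\leq\delta$ and $\vartheta=\eta$ otherwise. Define
$$\lambda=\min\Big\{\frac{\vartheta\Delta}{\kappa(\sigma^2+\Delta^2)},\ \frac\eta{1+|y|+B_n}\Big\},\qquad t_1=\max\Big\{t_0,\Big\lceil\frac1{\lambda\Delta}\Big\rceil\Big\}.$$
Then $Z_t=Z_t(\lambda)$ is a random walk whose steps are at most $1/2$ and have mean at least $(1-\vartheta/2)\lambda\Delta$. With $q$ as in Lemma~\ref{tieup}, we have $\lambda\Delta\leq q\leq1$. It follows that $n/t_1\leq nq$ and $\lambda^2\sigma^2t_1\leq\lambda\Delta t_1\leq t_0+1$, and so
$$E_PZ_{t_1}^+\leq\lambda\Delta t_1+\lambda\sigma\sqrt{t_1}\leq2t_0+2.$$
Let $T$ be the first $t\geq t_1$ with $Z_t\geq\lambda u'+\log^+(nq)$. For every $j\geq t_1$,
$$Z_{\min(T,j)}\leq\lambda u'+\log^+(nq)+\frac12+Z_{t_1}^+.$$
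Apply Wald's identity and let $j\to\infty$. With $c=2t_0+3$ we get
$$(1-\vartheta/2)\,\Delta\,E_PT\leq E_Pu'+\frac{c+\log^+(nq)}\lambda.$$
If $X_l\leq B_n$ for all $l\leq s$, then the first condition of (\ref{rule}) holds throughout and $\tau\leq T$. Therefore $E_P\tau\leq E_PT+s^2n^{-3}\leq E_PT+1$.

Let $\omega=2$ if $\Delta\leq\delta$ and $\omega=1+\eta$ otherwise, so that $(1-\vartheta/2)^{-1}\leq\omega\leq2$. Note that
$$\frac1\lambda\leq\frac\kappa\vartheta\,\frac{\sigma^2}\Delta+\frac{\kappa\Delta+1+|y|+B_n}\eta.$$
Combining these estimates with the trivial bound $\Delta E_P\tau\leq n\Delta$, we find
$$\Delta E_P\tau\leq\omega E_Pu+\frac{2\kappa}\vartheta J+\frac2\eta(c+\log n)(\kappa\Delta+1+|y|+B_n)+2M|\mu-y|+\Delta.$$
Averaging over $P$ and using (\ref{Bn}) gives
\begin{equation}
\label{sample}
E[\tau\Delta^+]\leq E[\omega u;\Delta>0]+2\kappa E[J;\Delta>0]+\frac{2\kappa}\eta E[J;\Delta>\delta]+(1+|y|)\,o(\log^2n),
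\end{equation}
where the term $o(\log^2n)$ does not depend on $y$.

(iv) {\it The terms involving $u$.} On $\{\Delta>0\}$, (\ref{uchoice}) gives
$$\omega u+n\Delta H(u)/u\leq\max(\omega,\Delta/\hat\Delta)\{\Psi(n\hat\Delta)+1\}.$$
Write $\chi=|x_{t_0}-\theta|$. The ratio $\Psi(nz)/z$ decreases in $z$, and is at most $\Psi(n)/\delta$ for $z\geq\delta$. If $\Delta>\delta$ then $|\hat\Delta-\Delta|\leq\chi$. Considering $\hat\Delta\geq\Delta$ and $\hat\Delta<\Delta$ separately, we find
$$\max(1,\Delta/\hat\Delta)\,\Psi(n\hat\Delta)\leq\Psi(n\Delta)+\chi\Psi(n)/\delta.$$
If $0<\Delta\leq\delta$ then $\Delta\leq\hat\Delta\leq\delta+\chi$, so $\Psi(n\hat\Delta)\leq(1+\chi/\delta)\Psi(n)$. Altogether,
\begin{equation}
\label{uterms}
\begin{split}
E[\omega u+n\Delta H(u)/u;\ \Delta>0]\leq{}&(1+\eta)E\Psi(n\Delta^+)+K(1+|y|)\\
&+2\Psi(n)\{\Pr(0<\Delta\leq\delta)+E\chi/\delta\}.
\end{split}
\end{equation}

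For any one choice of $\delta$, $\eta$ and $t_0$, the bounds (\ref{miss}), (\ref{sample}) and (\ref{uterms}), with (\ref{scale}) and Lemma~\ref{tieup}, show that $r_n(y)\leq K(1+|y|)N_n$ for all $y$ and large $n$. If $y_n\to y$, the same bounds give
\begin{align*}
r_n(y_n)\leq{}&\frac{\kappa M}2\,h(y)\log^2n+(1+\eta)E\Psi(n\Delta^+)\\
&+2\Psi(n)\{\Pr(0<\Delta\leq\delta)+E|x_{t_0}-\theta|/\delta\}+o(N_n).
\end{align*}
Posterior means converge to $\theta$ in $L^1$. Let $n\to\infty$ and then $t_0\to\infty$. Finally let $\delta$ and $\eta$ tend to zero, using (\ref{cont}). This completes the proof of Theorem~\ref{onearm}, and hence of Theorem~\ref{main}.
\end{proof}

{\bf Remark 2.} Theorem~\ref{main} includes the original problem of Clayton and Berry (1985), in which a ${\rm DP}(MF)$ arm competes for $n$ stages with a known arm of mean $y$. If $F$ puts mass on both sides of $y$, then so does the law of $\theta$, and the value of that problem is
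$$nE\max(\theta,y)-(1+o(1))\Big\{\frac M2\,h(y)\log^2n+E\Psi\big(n(y-\theta)^+\big)\Big\}.$$

\end{document}
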